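\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ep}{E^{\partial\Omega}}
\newcommand{\Eel}{E^{\rm el}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal exponent for surface penalization]{The optimal exponent for surface penalization of self-interpenetration in elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

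\begin{abstract}
Kr\"omer and Valdman approximate the Ciarlet-Ne\v{c}as condition by a boundary penalty of strength $\eps^{-\beta}$. Under a local invertibility constraint, they prove convergence for $\beta>d-1$ on domains with connected boundary. We show that the exact range is $\beta>1$, in every dimension and on every bounded Lipschitz domain. Mosco convergence holds once the local constraint is relaxed by an amount of order $\eps$, and it can fail otherwise. We also prove Mosco convergence for a class of polyconvex energies with neither a local constraint nor higher order terms.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded Lipschitz domain. For an orientation preserving deformation $y:\Omega\to\RR^d$, non-interpenetration of matter is commonly expressed by the Ciarlet-Ne\v{c}as condition \cite{CN}
\begin{equation}\label{CN}
\cD(y):=\int_\Omega|\det\nabla y|\,dx-|y(\Omega)|=0 .
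\end{equation}
Building on the bulk penalty of \cite{KV19}, Kr\"omer and Valdman \cite{KV} replace this constraint by a double integral $\Ep_\eps$ over the boundary, with range $\eps$ and strength $\eps^{-\beta}$. Their main result \cite[Theorem 16]{KV} is a convergence theorem for linear elastic energies. It assumes that $\beta>d-1$, that $\partial\Omega$ is connected, and that deformations obey a local constraint which makes them locally bi-Lipschitz. Where this constraint is active, it provides no admissible recovery sequence. This article examines each of these four restrictions.

The first two come from the method of proof. For $\beta>d-1$, a bounded penalty makes $y$ injective on $\partial\Omega$, and then a theorem of Kr\"omer \cite{Kr}, which extends work of Ball \cite{Ba81}, yields \eqref{CN}. The later extension in \cite{MM} also needs injective approximations of the trace and a connected boundary. For smaller $\beta$, the deformed boundary may intersect itself. We show that it is enough for the self-intersection set to have small $(d-2)$-dimensional Hausdorff content. For $d\ge3$ this leads to the estimate
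\[
\cD(y)\le C\big(\eps^{\beta-1}\Ep_\eps(y)\big)^{\frac d{d-2}}
\]
for locally bi-Lipschitz maps on any bounded Lipschitz domain (Theorem~\ref{thm:overlap}). Our main result, Theorem~\ref{thm:main}, then gives convergence for all $\beta>1$. This range is exact, and for $\beta<1$ the penalty disappears in the limit. For $d=3$, the condition $\beta>2$ of \cite{KV} thus becomes $\beta>1$.

Concerning the active constraint, it is suggested in \cite[Remark 18]{KV} that a jammed peg might obstruct $\Gamma$-convergence. Theorem~\ref{thm:jam} confirms this by an explicit example. On the other hand, Theorem~\ref{thm:main} gives full Mosco convergence when the constants of the constraint are relaxed by $C(\eps+\sqrt h)$, where $h$ is the mesh size. The example shows that the order $\eps$ cannot be improved.

Classical nonlinear elasticity, without a local constraint or a second gradient, was left open in \cite{KV}. The closest result is due to Kr\"omer and Reiter \cite{KR}, who prove $\Gamma$-convergence for different, singular repulsion terms. Their surface variant again relies on \cite{Kr}. Under their growth conditions, Theorem~\ref{thm:NL} gives Mosco convergence for $\Ep_\eps$ with a smooth profile whenever
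\[
\beta>\beta_p:=1+\frac{2d(d-1)}{p-d},
\]
where $p$ is the growth exponent of the energy. Here the approximating deformations need not be injective on the boundary, even locally. The exponent $\beta_p$ is optimal for $d=2$, and asymptotically optimal as $p\to\infty$ for every $d$.

Several tools are borrowed. The covering space in the proof of Theorem~\ref{thm:overlap} is modelled on Weinstein's theorem \cite{We} for local homeomorphisms that are injective on each boundary component. The use of the multiplication theorem for the degree follows \cite{Kr}. Approximate inverses of maps with small fibers go back to Eilenberg \cite{Ei}. Maps on the space of pairs of distinct points are a classical tool of embedding theory, used for self-contact by Pantz \cite{Pa}. Recovery sequences are built by domain shrinking, as in \cite{KV19,KV,KR}.

Section~\ref{sec:pen} studies the penalty term and Section~\ref{sec:conv} the convergence of energies. The remaining open points are listed in Remark~\ref{rem:open}.

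\section{The surface penalty and global invertibility}\label{sec:pen}

Let $g:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing with $g(0)=0$. Let $P:\RR\to[0,\infty)$ be continuous with $[t-1]^+\le P(t)\le[t]^+$, and $P(t)>0$ for $t>0$. For $\beta,\eps>0$, the penalty of \cite{KV} is
\[
\Ep_\eps(y):=\frac1{\eps^{\beta+d-1}}\iint_{\partial\Omega\times\partial\Omega}
P\Big(g(|x-\tilde x|)-g\Big(\frac{|y(x)-y(\tilde x)|}{\eps}\Big)\Big),
\]
with both integrals taken with respect to $\cH^{d-1}$. The integrand is at most $g(\diam\Omega)$, and it vanishes unless
\begin{equation}\label{active}
|y(x)-y(\tilde x)|<\eps|x-\tilde x|.
\end{equation}
We write $\cH^{d-2}_\infty(A)$ for the infimum of $\sum_i r_i^{d-2}$ over all coverings of $A$ by balls with radii $r_i$. For $d=2$, a set of content less than $1$ is empty. Positive constants $c,C$ may change from line to line.

\subsection{Auxiliary results}

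We use some standard properties of Lipschitz domains, see \cite{HMT,EG}. For $x\in\partial\Omega$ and $r\le\diam\Omega$, the measure $\cH^{d-1}(\partial\Omega\cap B_r(x))$ is comparable to $r^{d-1}$, and $|\Omega\cap B_r(x)|\ge cr^d$. Any $x,\tilde x\in\overline\Omega$ are joined in $\overline\Omega$ by a curve of length at most $C|x-\tilde x|$. There are an inward transversal field $\nu\in C_c^\infty(\RR^d;\RR^d)$ and $c_0,s_0>0$ such that the maps $\Psi_s:=\id+s\nu$ are diffeomorphisms of $\RR^d$ with
\begin{equation}\label{shrink}
B_{c_0s}(\Psi_s(x))\subset\Omega\qquad\text{for }x\in\overline\Omega,\ 0<s\le s_0 .
\end{equation}
Moreover, $(x,s)\mapsto x+s\nu(x)$ maps $\partial\Omega\times(-s_0,s_0)$ in a bi-Lipschitz way onto a neighborhood of $\partial\Omega$. This gives a Lipschitz retraction $R$ of that neighborhood onto $\partial\Omega$ with
\begin{equation}\label{retr}
|R^{-1}(B_r(x))|\le Cr^{d-1}.
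\end{equation}

We call $y$ locally bi-Lipschitz, with constants $\varrho,l,L>0$, if
\begin{equation}\label{biLi}
l|x-\tilde x|\le|y(x)-y(\tilde x)|\le L|x-\tilde x|\quad\text{for }x,\tilde x\in\overline\Omega,\ |x-\tilde x|<\varrho .
\end{equation}
Such a map is Lipschitz on $\overline\Omega$. By invariance of domain it is open on $\Omega$, and
\begin{equation}\label{ball}
y(B_t(x))\supset B_{lt}(y(x))\qquad\text{if }B_t(x)\subset\Omega,\ t\le\varrho/4 .
\end{equation}
By openness and the area formula, it satisfies \eqref{CN} if and only if it is injective on $\Omega$.

\subsection{Two estimates for the penalty term}

The first estimate is a variant of the lower bound in \cite[Theorem 1]{KV} for H\"older maps.

\begin{lem}[counting]\label{lem:count}
Let $\delta,\Lambda>0$ and $0<\alpha\le1$, and suppose that $|y(x)-y(\tilde x)|\le\Lambda|x-\tilde x|^\alpha$ on $\partial\Omega$. For small $\eps$, the set
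\[
\cM:=\{(x,\tilde x)\in\partial\Omega\times\partial\Omega : |x-\tilde x|\ge\delta,\ |y(x)-y(\tilde x)|\le\delta\eps/4\}
\]
is covered by $N$ sets $B_{2r}(x_i)\times B_{2r}(\tilde x_i)$ with $(x_i,\tilde x_i)\in\cM$, where $r:=(\delta\eps/(8\Lambda))^{1/\alpha}$ and
\[
N\eps^{d-2}\le C\eps^{\beta-\beta(\alpha)}\Ep_\eps(y),\qquad
\beta(\alpha):=1+2(d-1)\frac{1-\alpha}\alpha .
\]
The constant and the bound on $\eps$ depend only on $\Omega,P,g,\delta,\Lambda,\alpha$.
\end{lem}

\begin{proof}
Assume $r\le\delta/8$. Choose a maximal family of pairs in $\cM$ for which the sets $B_r(x_i)\times B_r(\tilde x_i)$ are disjoint. The doubled sets cover $\cM$. For boundary points $(x,\tilde x)\in B_r(x_i)\times B_r(\tilde x_i)$, we have $|x-\tilde x|\ge3\delta/4$ and $|y(x)-y(\tilde x)|\le\delta\eps/2$. So the argument of $P$ lies in $[g(3\delta/4)-g(\delta/2),g(\diam\Omega)]$, where $P\ge c>0$. Hence $\Ep_\eps(y)\ge c\eps^{-\beta-d+1}Nr^{2d-2}$, which is the assertion.
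\end{proof}

\begin{lem}[averaging]\label{lem:avg}
For every continuous $y:\partial\Omega\to\RR^d$ and all $\eps,\eta>0$, there is $A\in\RR^{d\times d}$ with $|A|\le\eta$ and
\[
\Ep_\eps(y+A\id)\le C\eta^{-d}\eps^{1-\beta},\qquad C=C(\Omega,g).
\]
\end{lem}

\begin{proof}
Let $A$ be uniformly distributed in $\{|A|\le\eta\}$. For a unit vector $e$, the vector $Ae$ has a density bounded by $C\eta^{-d}$. So for fixed $x\ne\tilde x$, the map $y+A\id$ satisfies \eqref{active} with probability at most $C(\eps/\eta)^d$. By Fubini's theorem, the mean of $\Ep_\eps(y+A\id)$ obeys the asserted bound.
\end{proof}

\subsection{From small self-intersection to small overlap}

\begin{thm}[overlap estimate]\label{thm:overlap}
Let $\Omega$ be any bounded Lipschitz domain and let $y$ satisfy \eqref{biLi}. There are $C,\bar\eps>0$, depending only on $\Omega,\varrho,l,L,P,g$, such that for $\eps\le\bar\eps$ and $\mu:=\eps^{\beta-1}\Ep_\eps(y)$,
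\[
\cD(y)\le C\mu^{\frac d{d-2}}\ \text{ if }d\ge3,\qquad
\cD(y)=0\ \text{ if }d=2\text{ and }C\mu<1 .
\]
\end{thm}

\begin{proof}
After a reflection of the target, the local degree of $y$ is $+1$ throughout $\Omega$. Let
\[
D:=\{x\in\partial\Omega : y(x)=y(\tilde x)\text{ for some }\tilde x\in\partial\Omega\setminus\{x\}\}.
\]
Here necessarily $|x-\tilde x|\ge\varrho$, so $D$ is compact. By Lemma~\ref{lem:count} with $\alpha=1$ and $\delta=\varrho$, it is covered by $N$ balls $B_r(x_i)$ with $x_i\in D$, $r=c\eps$ and $Nr^{d-2}\le C\mu$. For $d=2$ we assume $C\mu<1$, so that $D=\emptyset$.

\step{Step 1: Winding numbers.}
Let $\Sigma_1,\dots,\Sigma_J$ be the components of $\partial\Omega$, and let $G_j$ be the component of $\RR^d\setminus\Sigma_j$ containing $\Omega$. By the Jordan-Brouwer theorem, $G_j$ coincides with $\Omega$ near $\Sigma_j$. Extend $y$ continuously to $\RR^d$, with $y=\id$ outside a large ball. The degree is then defined on unbounded open sets, too. Put
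\[
\begin{aligned}
w_j(z)&:=\deg(y;G_j;z)&&\text{for }z\notin y(\Sigma_j),\\
w_j(y(x))&:=\deg\big(y;G_j\setminus\overline{B_\eta(x)};y(x)\big)&&\text{for }x\in\Sigma_j\setminus D .
\end{aligned}
\]
By excision, the second expression does not depend on the small radius $\eta<\varrho/2$.

Fix such $x$ and $\eta$, and let $O:=\Omega\cap B_\eta(x)$. Let $B$ be a ball centered at $y(x)$ which misses the images of $\partial\Omega\setminus B_\eta(x)$ and $\overline\Omega\cap\partial B_\eta(x)$. The degree of $y$ on $G_j\setminus\overline{B_\eta(x)}$ is constant on $B$. Since $y$ is injective on $\overline O$, additivity and excision give
\begin{equation}\label{jump}
w_j=w_j(y(x))+\mathbf 1_{y(O)}\qquad\text{on }B .
\end{equation}
In particular, $n_j:=w_j\circ y$ is locally constant on $\Sigma_j\setminus D$.

\step{Step 2: An exceptional set.}
Let $a_j\in\mathbb Z$ be a median of $n_j$ with respect to $\cH^{d-1}$. The set
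\[
S:=D\cup\bigcup_j\{x\in\Sigma_j\setminus D : n_j(x)\ne a_j\}
\]
is compact. For $d=2$ it is empty. For $d\ge3$ we claim that
\begin{equation}\label{Ssmall}
\cH^{d-2}_\infty(S)\le C\mu .
\end{equation}
We use Gustin's boxing inequality \cite{Gu} (see also \cite{PS}): for Lipschitz $u$ with compact support in $\RR^n$, $\cH^{n-1}_\infty(\{u\ge1\})\le C\int|\nabla u|$. By charts and a partition of unity, it implies
$\cH^{d-2}_\infty(\{u\ge1\})\le C\|u\|_{W^{1,1}(\Sigma_j)}$ for Lipschitz functions $u\ge0$ on $\Sigma_j$.

Let $\chi(x):=\min\{1,[\min_i|x-x_i|/r-2]^+\}$. This function vanishes near $D$, equals $1$ outside the balls $B_{3r}(x_i)$, and satisfies $\int_{\partial\Omega}|\nabla\chi|\le CNr^{d-2}$. The functions $u_\pm:=\chi\mathbf 1_{\{\pm(n_j-a_j)>0\}}$, extended by zero to $D$, are Lipschitz on $\Sigma_j$ with $|\nabla u_\pm|\le|\nabla\chi|$. Each vanishes on at least half of the connected manifold $\Sigma_j$. So Poincar\'e's inequality gives $\|u_\pm\|_{W^{1,1}}\le C\mu$. Since $S\cap\Sigma_j$ is covered by the balls $B_{3r}(x_i)$ and the sets $\{u_\pm\ge1\}$, \eqref{Ssmall} follows.

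\step{Step 3: A covering space.}
Let $V:=\RR^d\setminus y(S)$ and $K_j:=\{z\in V : w_j(z)=a_j\}$. Form the disjoint union
\[
X:=\big(\Omega\cap y^{-1}(V)\big)\sqcup K_1\sqcup\dots\sqcup K_J .
\]
Define $\pi:X\to V$ as $y$ on the first part and as the inclusion on each $K_j$. A point $z\in V$ has finitely many preimages under $y$ in $\overline\Omega$, at most one of them on $\partial\Omega$. Over a small ball $B$ centered at $z$, we have the following sections of $\pi$.
\begin{itemize}
\item[(a)] For each $x\in\Omega$ with $y(x)=z$, the local inverse of $y$ near $x$.
\item[(b)] For each $j$ with $z\in K_j\setminus y(\Sigma_j)$, the inclusion $B\to K_j$.
\item[(c)] If $z=y(x)$ with $x\in\Sigma_j$, the map equal to $(y|_O)^{-1}$ on $B\cap y(O)$ and to the inclusion into $K_j$ on $B\setminus y(O)$.
\end{itemize}
In (c) we have $x\notin S$, so $B\setminus y(O)=B\cap K_j$ by \eqref{jump}. The images of these sections therefore partition $\pi^{-1}(B)$.

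Near any other point $z'\in B$, each of them agrees with one of the sections associated with $z'$. For (a) and (b) this is clear. The section (c) is of type (a) if $z'\in y(O)$, of type (c) if $z'\in y(\Sigma_j)$, and of type (b) otherwise. Hence the sections define a topology on $X$ for which $\pi$ is a covering map. On the first part of $X$ this is the usual topology.

\step{Step 4: Double values.}
Suppose that $y(x)=y(x')=z$ for distinct $x,x'\in\Omega$. Translating the target, we assume $z=0$. Join $x$ to $x'$ by a $C$-Lipschitz curve $\gamma_0:[0,1]\to\overline\Omega$, and put
\[
\phi(s):=\min\{s,1-s\},\qquad\gamma(s):=\Psi_{s_0\phi(s)}(\gamma_0(s)).
\]
By \eqref{shrink} and \eqref{ball}, there is $c_1>0$ with the following property. For $|v|<c_1$, there is a point $\gamma_v(s)\in\Omega$ within distance $\varrho/4$ of $\gamma(s)$ such that
\[
y(\gamma_v(s))=y(\gamma(s))+\phi(s)v .
\]
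By \eqref{biLi}, this point is unique and $\gamma_v$ is a continuous path from $x$ to $x'$. For $(s,\theta)\in[0,\frac12]\times[0,1]$, let
\[
H_v(s,\theta):=(1-\theta)y(\gamma(s))+\theta y(\gamma(1-s))+sv .
\]
This is a homotopy with fixed endpoints between $y(\gamma_v(s))$ and $y(\gamma_v(1-s))$. The lifts $\gamma_v(s)$ and $\gamma_v(1-s)$ agree at $s=\frac12$ but not at $s=0$. By the homotopy lifting property, $H_v$ cannot take all its values in $V$. So the image of $H_v$ meets $y(S)$ for every $|v|<c_1$. For $d=2$ this is impossible, which proves the theorem in that case.

Let $d\ge3$. We claim that for every ball $B_r(\zeta)$,
\begin{equation}\label{hit}
\big|\{v\in B_{c_1}(0) : H_v\text{ meets }B_r(\zeta)\}\big|\le C(r/|\zeta|)^{d-2}.
\end{equation}
This is trivial if $|\zeta|\le2r$, so let $|\zeta|>2r$. We have $|H_v|+|\partial_\theta H_0|\le Cs$ and $|\partial_sH_0|\le C$. If $H_v(s,\theta)\in B_r(\zeta)$, then $s\ge c|\zeta|$, and $v$ lies within $r/s$ of $(\zeta-H_0(s,\theta))/s$.

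For dyadic $t\ge c|\zeta|$ and $s\in[t/2,t]$, the latter point is a $C$-Lipschitz function of $(s/t,\theta)\in[\frac12,1]\times[0,1]$. Since $r/t\le C$, the $2r/t$-neighborhood of this two-dimensional surface has volume at most $C(r/t)^{d-2}$. Summing over $t$ gives \eqref{hit}.

\step{Step 5: Conclusion.}
By \eqref{Ssmall}, we can cover $y(S)$ by balls $B_{r_i}(\zeta_i)$ with $\sum_ir_i^{d-2}\le C\mu$. Let $Z$ be the bounded open set of points with at least two preimages in $\Omega$. Step 4 shows that
\[
\sum_i\frac{r_i^{d-2}}{|z-\zeta_i|^{d-2}}\ge c\qquad\text{for all }z\in Z .
\]
Integrating over $Z$ and using $\int_Z|z-\zeta|^{2-d}\,dz\le C|Z|^{2/d}$, we get $|Z|\le C\mu^{d/(d-2)}$. The preimages of a point are $\varrho$-separated, so their number is bounded. The area formula now gives $\cD(y)\le C|Z|$.
\end{proof}

\subsection{Deformations that are not locally injective}

Without \eqref{biLi}, the penalty only controls self-intersections between points a definite distance apart. For connected boundaries this suffices, provided that
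\begin{equation}\label{pq}
p,q>0,\qquad\frac dp+\frac1q<\frac1{d-1}.
\end{equation}

\begin{thm}\label{thm:degree}
Let $\partial\Omega$ be connected and assume \eqref{pq}. Let $y\in W^{1,p}(\Omega;\RR^d)$ with $\det\nabla y>0$ a.e.\ and $(\det\nabla y)^{-q}\in L^1$. Let $f_k:\partial\Omega\to\RR^d$ be continuous with $f_k\to y$ uniformly on $\partial\Omega$, and put
\[
M_k^\delta:=\{(x,\tilde x) : |x-\tilde x|\ge\delta,\ f_k(x)=f_k(\tilde x)\},\quad
Z_k^\delta:=\{f_k(x) : (x,\tilde x)\in M_k^\delta\}.
\]
If $\cH^{d-2}_\infty(M_k^\delta)+\cH^{d-2}_\infty(Z_k^\delta)\to0$ for every $\delta>0$, then $y$ satisfies \eqref{CN}.
\end{thm}

\begin{proof}
Write $\Sigma:=\partial\Omega$ and $w(z):=\deg(y;\Omega;z)$, and extend $y$ to a map in $W^{1,p}(\RR^d;\RR^d)$. As $p>d$, we have $|y(\Sigma)|=0$, and $w(z)$ is the number of preimages of $z$ in $\Omega$ for a.e.\ $z$, see \cite[Chapter 5]{FG}. By the area formula, it suffices to show that $|w|\le1$.

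\step{Step 1: $w$ takes at most one nonzero value.}
We use singular homology and cohomology with integer coefficients, see \cite[Section 3.3]{Ha}. Let $n:=d-1$, let $\Delta$ be the diagonal of $\Sigma^2$, and let $p_1,p_2:\Sigma^2\to\Sigma$ be the projections. Let $\iota\in H^n(S^n)$ and $\omega\in H^n(\Sigma)$ be the positive generators. Let $\kappa\in H_n(\Sigma^2)$ be Poincar\'e dual to $p_1^*\omega-p_2^*\omega$. Then $e:=\langle p_1^*\omega,\kappa\rangle=\pm1$.

For $z\notin y(\Sigma)$, the map $h_z:=(y-z)/|y-z|:\Sigma\to S^n$ satisfies $h_z^*\iota=w(z)\omega$. Consider the subsets
\[
C_z:=\{h_z(x)=-h_z(\tilde x)\}\ \subset\ O_z:=\{h_z(x)\cdot h_z(\tilde x)<0\}
\]
of $\Sigma^2\setminus\Delta$. The first is compact and the second is open. Outside $C_z$, the maps $h_zp_1$ and $h_zp_2$ are never antipodal, hence homotopic. So $w(z)(p_1^*\omega-p_2^*\omega)$ comes from a class in $H^n(\Sigma^2,\Sigma^2\setminus C_z)$. Its cap product with the fundamental class is represented by a cycle $\kappa_z$ in $O_z$, whose class in $H_n(\Sigma^2)$ is $w(z)\kappa$.

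On $O_z$ we have $(y(x)-y(\tilde x))\cdot h_z(x)\ge\dist(z,y(\Sigma))$. Thus for large $k$, the map
\[
\Phi_k(x,\tilde x):=\frac{f_k(x)-f_k(\tilde x)}{|f_k(x)-f_k(\tilde x)|}
\]
is defined on $O_z$ and homotopic there to $h_zp_1$. Consequently,
\begin{equation}\label{square}
\langle\Phi_k^*\iota,\kappa_z\rangle=\langle w(z)p_1^*\omega,w(z)\kappa\rangle=e\,w(z)^2 .
\end{equation}

Let $z'\notin y(\Sigma)$ be a second point. The map $H_n(\Sigma^2\setminus\Delta)\to H_n(\Sigma^2)$ is injective. Indeed, it is dual to $H^n(\Sigma^2,\Delta)\to H^n(\Sigma^2)$, which is injective because $\Delta$ is a retract of $\Sigma^2$. Hence
\[
w(z')\kappa_z-w(z)\kappa_{z'}=\partial T
\]
for a $d$-chain $T$ in $\Sigma^2\setminus\Delta$. By piecewise affine approximation followed by $R\times R$, we may take all these chains to be Lipschitz. They do not depend on $k$.

For $v=(v_1,v_2)\in\RR^{2d}$, put $\Theta_v(x,\tilde x):=(R(x+v_1),R(\tilde x+v_2))$. Choose $\delta,\eta>0$ so that for all $|v|<\eta$, the map $\Theta_v$ sends $\supp T$ into $\{|x-\tilde x|\ge\delta\}$ and keeps $\kappa_z$ in $O_z$ and $\kappa_{z'}$ in $O_{z'}$.

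For $r\le1$, the set $\supp T$ is covered by $Cr^{-d}$ balls of radius $r$. By \eqref{retr}, the set of $v$ for which $\Theta_v(\supp T)$ meets a given ball of radius $r$ has measure at most $Cr^{-d}r^{2d-2}=Cr^{d-2}$. So for large $k$, there is $|v|<\eta$ with $\Theta_v(\supp T)\cap M_k^\delta=\emptyset$. Then $\Phi_k$ is defined on $\Theta_vT$, and $\Phi_k^*\iota$ vanishes on the boundary of this chain. With \eqref{square}, we get $w(z')w(z)^2=w(z)w(z')^2$, as claimed.

\step{Step 2: $y$ collapses no continuum in $\Sigma$.}
Suppose that $y\equiv z$ on a continuum $\Gamma\subset\Sigma$ with more than one point. For small $r$, there are at least $c/r$ disjoint balls of radius $r$ centered on $\Gamma$. On at least half of them, the integral of $|\nabla y|^p$ is at most $Cr$. Let $A$ be the intersection of $\Omega$ with the union of these balls, so that $|A|\ge cr^{d-1}$.

By Morrey's inequality, $|y-z|\le Cr^{1-(d-1)/p}$ on $A$. By Step 1, the multiplicity of $y$ is essentially bounded. H\"older's inequality and the area formula give
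\[
cr^{(d-1)(1+1/q)}\le\Big(\int_A(\det\nabla y)^{-q}\Big)^{1/q}\int_A\det\nabla y\le Cr^{d-d(d-1)/p}.
\]
As $r\to0$, this contradicts \eqref{pq}.

\step{Step 3: An extension property.}
Let $\cS$ be the suspension of $\Sigma$, that is, $\Sigma\times[-1,1]$ with each end collapsed to a pole. For $\xi\in\RR^d$, let $\cS_s(\xi)$ consist of both poles and all $(x,t)$ with $|y(x)-\xi|\le s$. We claim that for each $s'>0$ there is $s\in(0,s'/4)$ such that
\begin{equation}\label{ext}
\text{every map }S^j\to\cS_{2s}(\xi),\ j\ge2,\text{ is null-homotopic in }\cS_{s'/2}(\xi),
\end{equation}
for all $\xi$.

By Step 2 and compactness in the Hausdorff metric, the components of $\Sigma\cap\{|y-\xi|<3s\}$ have diameters tending to zero with $s$, uniformly in $\xi$. These components are open in $\Sigma$. So $\Sigma\cap\{|y-\xi|\le2s\}$ is a finite disjoint union of nonempty compact sets $A_i$ of small diameter. If there are none, \eqref{ext} is trivial.

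Otherwise pick $a_i\in A_i$. For small $s$, the homotopy $R((1-\theta)x+\theta a_i)$ contracts $A_i$ to $a_i$ within $\{|y-\xi|\le s'/2\}$. Its suspension deforms $\cS_{2s}(\xi)$, within $\cS_{s'/2}(\xi)$, into the suspension of a finite set. This is a graph, and its homotopy groups vanish for $j\ge2$. This proves \eqref{ext}.

\step{Step 4: An approximate inverse.}
Fix $z\notin y(\Sigma)$ with $w(z)\ne0$, and put $s_d:=\frac14\dist(z,y(\Sigma))$. For $j=d,\dots,3$, let $s_{j-1}$ be the number $s$ given by Step 3 for $s'=s_j$. Choose $\delta>0$ so that $|y(R(x'))-y(x)|\le s_2/3$ whenever $x\in\Sigma$ and $|x'-x|\le\delta$.

Take a cubical grid in $\RR^d$ with cubes of diameter $s_2$. Within one period, the translations for which its $2$-skeleton meets $Z_k^\delta$ have measure at most $C\cH^{d-2}_\infty(Z_k^\delta)$. So we can fix $k$ with $|f_k-y|\le s_2/3$ on $\Sigma$, and a translate of the grid whose $2$-skeleton $Y$ misses $Z_k^\delta$. By compactness, there is $\eta\in(0,s_2/3)$ such that $\diam f_k^{-1}(B_\eta(\xi))\le\delta$ for all $\xi\in Y$.

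For $\xi\in Y$ with $\dist(\xi,f_k(\Sigma))<\eta$, let $b(\xi)$ be the barycenter of the measure $[\eta-|f_k(x)-\xi|]^+\,d\cH^{d-1}(x)$ on $\Sigma$, and put $u(\xi):=R(b(\xi))$. Then $u$ is continuous and $|y(u(\xi))-\xi|\le s_2$. For all $\xi\in Y$, put
\[
t(\xi):=\pm\min\{1,2\dist(\xi,f_k(\Sigma))/\eta\},
\]
with the positive sign where $\deg(f_k;\Omega;\xi)\ne0$. Where $u$ is undefined, we have $|t|=1$. So $\rho:=(u,t):Y\to\cS$ is well defined and continuous, with $\rho(\xi)\in\cS_{s_2}(\xi)$. It equals the lower pole outside a bounded set. At a vertex $z'$ with $|z'-z|\le s_2$, it equals the upper pole, and $w(z')=w(z)$.

We extend $\rho$ over the $j$-dimensional cubes for $j=3,\dots,d$, keeping $\rho(\xi)\in\cS_{s_j}(\xi)$. On the boundary of such a cube, with center $\xi_0$, the map $\rho$ takes values in $\cS_{2s_{j-1}}(\xi_0)$. By \eqref{ext}, it extends to the cube with values in $\cS_{s_j/2}(\xi_0)$, and this set lies in $\cS_{s_j}(\xi)$ for every $\xi$ in the cube. Constant boundary values are extended as constants.

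We keep the notation $\rho=(u,t)$ for the resulting map on $\RR^d$. The set $U:=\{t>0\}$ is open and bounded and contains $z'$. On $\partial U$ we have $t=0$, so $u:\partial U\to\Sigma$ is continuous, with
\[
|y(u(\xi))-\xi|\le s_d<|y(u(\xi))-z'| .
\]
Extend $u|_{\partial U}$ continuously to a map $\RR^d\to\RR^d$. The inequality above gives $\deg(y\circ u;U;z')=1$. By the multiplication theorem \cite[Chapter 2]{FG},
\[
1=\sum_G\deg(u;U;G)\deg(y;G;z'),
\]
where $G$ runs over the bounded components of $\RR^d\setminus u(\partial U)$. A proper closed subset of $\Sigma$ does not disconnect $\RR^d$. Hence $u(\partial U)=\Sigma$, and the only $G$ is $\Omega$. So $w(z)$ divides $1$.
\end{proof}

\section{Convergence of energies}\label{sec:conv}

Recall that functionals $E_k$ converge to $E$ in the sense of Mosco if two conditions hold. First, $\liminf E_k(y_k)\ge E(y)$ whenever $y_k\rightharpoonup y$. Second, every $y$ has a recovery sequence, meaning $y_k\to y$ strongly with $E_k(y_k)\to E(y)$.

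\subsection{Linear elasticity with a local constraint}

Fix $\varrho>0$ and $0<l<L$. For $\tau>0$, let $\cY_\tau$ be the set of all $y:\overline\Omega\to\RR^d$ such that
\begin{equation}\label{constraint}
(y(x)-y(\tilde x))\cdot(x-\tilde x)\ge\frac l\tau|x-\tilde x|^2,\qquad
|y(x)-y(\tilde x)|\le\tau L|x-\tilde x|
\end{equation}
whenever $|x-\tilde x|<\varrho$. Such maps are orientation preserving and locally bi-Lipschitz. The admissible set of \cite{KV} is $\cY:=\cY_1$, and the constraint is inactive on $\hat\cY:=\bigcup_{\tau<1}\cY_\tau$.

Let $\Eel(y):=\int_\Omega Q(\nabla y)\,dx$, where $Q$ is continuous and quasiconvex. This includes linear elasticity. The functional $\Eel$ is weakly$^*$ sequentially lower semicontinuous in $W^{1,\infty}$ \cite[Theorem 8.4]{Da}, and it is $W^{1,2}$-continuous on each $\cY_\tau$.

Put $Y_0:=W^{1,2}(\Omega;\RR^d)$. For $h>0$, let $Y_h\subset W^{1,\infty}$ be a linear space which contains the affine maps and satisfies
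\begin{equation}\label{FE}
\inf_{v_h\in Y_h}\|v-v_h\|_{W^{1,\infty}}\le Ch\|D^2v\|_{L^\infty}\qquad\text{for }v\in C^\infty(\overline\Omega;\RR^d).
\end{equation}
Piecewise affine elements on shape regular meshes have this property. Given $0<\eps_k\to0$, $0\le h_k\to0$ and $1\le\tau_k\to1$, define on $W^{1,2}$
\[
\begin{aligned}
E_k(y)&:=\Eel(y)+\Ep_{\eps_k}(y)&&\text{if }y\in Y_{h_k}\cap\cY_{\tau_k},\\
E(y)&:=\Eel(y)&&\text{if }y\in\cY\text{ and \eqref{CN} holds},
\end{aligned}
\]
and let both be $+\infty$ otherwise. The functionals of \cite{KV} correspond to $\tau_k=1$.

\begin{thm}\label{thm:main}
Let $\Omega\subset\RR^d$ be any bounded Lipschitz domain. If $\beta>1$, then:
\begin{itemize}
\item[(i)] $\liminf E_k(y_k)\ge E(y)$ whenever $y_k\rightharpoonup y$ in $W^{1,2}$.
\item[(ii)] Every $y$ with $y\in\hat\cY$ or $E(y)=+\infty$ has a recovery sequence.
\item[(iii)] There is $C_0$, depending only on $\Omega,\varrho,l,L$ and the constant in \eqref{FE}, such that $E_k\to E$ in the sense of Mosco if $\tau_k\ge1+C_0(\eps_k+\sqrt{h_k})$.
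\end{itemize}
The range of $\beta$ is optimal:
\begin{itemize}
\item[(iv)] If $\beta<1$, the Mosco limit of $E_k$ is $\Eel$ on all of $\cY$ and $+\infty$ elsewhere.
\item[(v)] If $\beta=1$, then {\rm(i)} fails unless every element of $\cY$ satisfies \eqref{CN}.
\end{itemize}
\end{thm}

\begin{rem}
Part (i) uses no property of $Y_h$, and the constructions of recovery sequences in \cite{KV} use neither $\beta$ nor the topology of $\Omega$. Hence \cite[Theorem 16]{KV} also holds under its own hypothesis on $Y_h$, for all $\beta>1$ and all bounded Lipschitz domains.
\end{rem}

We need a quantitative form of the approximation used in \cite{KV}.

\begin{lem}\label{lem:rec}
There are $C_1\ge1$ and $s_1>0$, depending only on the same data as $C_0$, with the following property. For $y\in\cY$, $0<s\le s_1$ and $0\le h\le s^2/C_1$, there is $y_{s,h}\in Y_h\cap\cY_{1+C_1s}$ such that $y_{s,h}\to y$ in $W^{1,2}$ as $s\to0$, uniformly in $h$. If $y$ satisfies \eqref{CN}, then $\Ep_\eps(y_{s,h})=0$ for $\eps\le s/C_1$.
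\end{lem}

\begin{proof}
Let $\varphi_r$ be a standard mollifier with radius $r:=lc_0s/(8L)$. By \eqref{shrink}, the map $v_s:=(\varphi_r*y)\circ\Psi_s$ is smooth on $\overline\Omega$, and
\[
\|v_s-y\circ\Psi_s\|_\infty\le lc_0s/8,\qquad\|v_s-y\|_\infty\le Cs,\qquad\|D^2v_s\|_\infty\le C/s .
\]
The gradients $\nabla v_s$ are bounded and converge to $\nabla y$ at its Lebesgue points. So $v_s\to y$ in $W^{1,2}$.

Next, $v_s\in\cY_{1+Cs}$. For $|x-\tilde x|<\varrho/2$, this follows because \eqref{constraint} is preserved by convolution and $\Psi_s-\id$ is $Cs$-Lipschitz. For $\varrho/2\le|x-\tilde x|<\varrho$, it follows from $\|v_s-y\|_\infty\le Cs$.

By \eqref{FE}, there is $y_{s,h}\in Y_h$ with $\|y_{s,h}-v_s\|_{W^{1,\infty}}\le Ch/s\le Cs/C_1$. For large $C_1$, this error is at most $lc_0s/8$, and $y_{s,h}\in\cY_{1+C_1s}$.

Now let $y$ satisfy \eqref{CN}, so that it is injective on $\Omega$. If $|x-\tilde x|\ge\varrho$, then $\Psi_s(\tilde x)\notin B_{c_0s}(\Psi_s(x))$. By \eqref{ball}, $|y(\Psi_s(x))-y(\Psi_s(\tilde x))|\ge lc_0s$. Therefore
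\[
|y_{s,h}(x)-y_{s,h}(\tilde x)|\ge lc_0s/2\ge\eps\diam\Omega
\]
if $C_1$ is large. For $|x-\tilde x|<\varrho$, \eqref{constraint} excludes \eqref{active} once $s_1$ is small. So the penalty vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functional $\cD$ is lower semicontinuous along uniformly convergent sequences that are bounded in $W^{1,\infty}$. Indeed, the determinants converge weakly$^*$, and $\limsup|y_k(\Omega)|\le|y(\overline\Omega)|=|y(\Omega)|$.

\step{(i) Lower bound.}
We may assume that $E_k(y_k)$ is bounded. Then $y_k\in\cY_{\tau_k}$, so $y_k\to y$ uniformly and weakly$^*$ in $W^{1,\infty}$, and $y\in\cY$. The penalties are bounded as well. Since $\beta>1$, Theorem~\ref{thm:overlap} gives $\cD(y_k)\to0$, whence $\cD(y)=0$. Lower semicontinuity of $\Eel$ completes the argument.

\step{(ii), (iii) Recovery sequences.}
If $E(y)=+\infty$, the constant sequence works by (i). Otherwise, take $y_k:=y_{s_k,h_k}$ with $s_k:=C_1\eps_k+\sqrt{C_1h_k}$. This proves (iii) with $C_0:=C_1^2$. If $y\in\cY_\tau$ with $\tau<1$, apply Lemma~\ref{lem:rec} with $l/\tau$ and $\tau L$ in place of $l$ and $L$. Then $y_k\in\cY$ for large $k$, which proves (ii).

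\step{(iv), (v) Small exponents.}
The set $\hat\cY$ is dense in $\cY$, in $W^{1,\infty}$, by convex combination with $\frac{l+L}2\id$. For $y\in\hat\cY$, Lemma~\ref{lem:rec} gives a number $\tau<1$ and, for large $k$, maps $y_k\in Y_{h_k}\cap\cY_\tau$ with $y_k\to y$ in $W^{1,2}$. If $\eta$ is small and $|A|\le\eta$, then $y_k+A\id\in Y_{h_k}\cap\cY$.

For $\beta<1$, apply Lemma~\ref{lem:avg} to $y_k$ with $\eta_k:=\eps_k^{(1-\beta)/(2d)}$. The resulting maps $y_k+A_k\id$ converge to $y$, and their penalties tend to zero. A diagonal argument covers all $y\in\cY$. The lower bound follows as in (i), so (iv) is proved.

For $\beta=1$, suppose that $\cD>0$ somewhere on $\cY$. By lower semicontinuity, there are $y\in\hat\cY$ and a small $\eta>0$ such that $\cD(y+A\id)>0$ for all $|A|\le\eta$. Lemma~\ref{lem:avg} with this fixed $\eta$ gives $A_k$ such that $E_k(y_k+A_k\id)$ is bounded. Along a subsequence $A_k\to A$, and $E(y+A\id)=+\infty$. This proves (v).
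\end{proof}

\begin{cor}
The convergence theorem for non-simple materials \cite[Theorem 20]{KV} holds for all $\beta>1$ on all bounded Lipschitz domains.
\end{cor}

\begin{proof}
Its proof uses $\beta>d-1$ and the topological assumption only to obtain \eqref{CN} for limits of sequences with bounded energy. By \cite[Lemmas 6 and 7]{KV}, such sequences satisfy \eqref{biLi} with uniform constants. So Theorem~\ref{thm:overlap} yields \eqref{CN} as in (i) above.
\end{proof}

\subsection{The active constraint}

The relaxation in Theorem~\ref{thm:main}\,(iii) cannot be omitted.

\begin{thm}\label{thm:jam}
For all $d\ge2$, $\varrho>0$ and $0<l<L$, there are a polyhedral domain $\Omega$ homeomorphic to a ball, a map $y\in\cY$ satisfying \eqref{CN}, and $c,\eta>0$ such that, for small $\eps$,
\[
\Ep_\eps(\tilde y)\ge c\eps^{1-\beta}\quad\text{whenever }\tilde y\in\cY_\tau,\ \ 1\le\tau\le1+\frac\eps{2l},\ \ \|\tilde y-y\|_\infty\le\eta .
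\]
On this domain, if $\tau_k\le1+\eps_k/(2l)$, there is no $\beta>0$ for which $E_k$ $\Gamma$-converges to $E$.
\end{thm}

\begin{proof}
We take $\varrho=1$, as the construction can be dilated. Put $\lambda:=\frac{L+l}2$, $\kappa:=\frac{L-l}2$, $b:=\frac14$, $a:=lb/L$ and $H:=3\lambda/\kappa$.

\step{Step 1: A bar in a clamp.}
Consider the planar sets
\[
\begin{gathered}
\omega_1:=([-1,4]\times[-1,1])\setminus((0,4]\times(-a,a)),\\
\omega_2:=[-1,0]\times[-H,-1],\qquad\omega_3:=[-1,8]\times[-H-1,-H],\\
\omega_4:=[7,8]\times[-H,3+b],\qquad\omega_5:=[1,7]\times[3-b,3+b].
\end{gathered}
\]
The clamp $\omega_1$ and the bar $\omega_5$ are joined by the other three pieces. Let $\Omega$ be the interior of $(\omega_1\cup\dots\cup\omega_5)\times[0,4]^{d-2}$.

Let $\psi:\RR\to\RR$ be continuous, equal to $-\kappa$ for $t\le-H$, equal to $-3\lambda-\kappa(t-3)$ for $t\ge2$, and affine in between. It is $\kappa$-Lipschitz. Define $y(x):=\lambda x+v(x)e_2$, where
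\[
v:=\kappa\max\{x_2,-1\}\ \text{ over }\omega_1\cup\omega_2\cup\omega_3,\qquad
v:=\psi(x_2)\ \text{ over }\omega_3\cup\omega_4\cup\omega_5 .
\]
Two points at distance less than $1$ lie over the same one of these two unions. So $|v(x)-v(\tilde x)|\le\kappa|x-\tilde x|$ for such points, and $y\in\cY$.

We have $y_i=\lambda x_i$ for $i\ne2$, and $y_2$ is strictly increasing in $x_2$ over each union. Moreover, $y_2=Lx_2$ on the clamp and $y_2=l(x_2-3)$ on the bar. Since $La=lb$, the deformed bar exactly fills the width of the slot. Hence $y$ is injective on $\Omega$.

\step{Step 2: The contact persists.}
Let $F:=\omega_5\times[0,4]^{d-2}$. For $s\in[1,3]^{d-2}$, put $x^\pm:=(2,\pm a,s)\in\partial\Omega$. Consider the map
\[
(x,\theta)\mapsto\tilde y(x)-(1-\theta)\tilde y(x^-)-\theta\tilde y(x^+),
\]
for $x\in[\frac32,\frac52]\times\{3\}\times[\frac12,\frac72]^{d-2}$ and $\theta\in[0,1]$. For $\tilde y=y$, it is affine and injective, with a zero at distance $\frac12$ from the boundary of its domain. By stability of the degree, it has a zero $(x^0,\theta)$ if $\eta$ is small, uniformly in $s$.

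By \eqref{constraint}, $|\tilde y(x^+)-\tilde y(x^-)|\le2\tau La$. So one of the points $\tilde y(x^\pm)$ lies within $\tau lb$ of $\tilde y(x^0)$. By \eqref{ball}, $\tilde y(F)$ contains the ball of radius $lb/\tau$ around $\tilde y(x^0)$. For that choice of sign,
\[
\dist(\tilde y(x^\pm),\tilde y(F))\le(\tau-\tau^{-1})lb\le\eps/4 .
\]
Follow $\partial\Omega$ along the segments from $x^\pm$ to $(4,\pm a,s)$ and on to $(4,\pm1,s)$. The image of the last point lies outside $\tilde y(F)$. So some point $x$ of this path is mapped within $\eps/4$ of the boundary of $\tilde y(F)$. Since $\tilde y$ is open, there is $\tilde x\in\partial F$ with $|\tilde y(x)-\tilde y(\tilde x)|\le\eps/4$. Comparing first coordinates shows that $\tilde x_1\ne7$, so $\tilde x\in\partial\Omega$. Also $|x-\tilde x|\ge1$.

Thus the set $\cM$ of Lemma~\ref{lem:count}, with $\alpha=\delta=1$, contains a pair $(x,\tilde x)$ with $(x_3,\dots,x_d)=s$ for every $s\in[1,3]^{d-2}$. Hence $N\ge c\eps^{2-d}$, and the lemma gives the asserted bound.

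\step{Step 3: Failure of $\Gamma$-convergence.}
For $\beta>1$, Step 2 shows that $E_k(y_k)\to\infty$ for every $y_k\rightharpoonup y$, although $E(y)<\infty$. For $\beta\le1$, replace $-3\lambda$ by $-3\lambda+lb$ in the definition of $\psi$. This gives an element of $\cY$ which violates \eqref{CN}, so Theorem~\ref{thm:main}\,(iv) and (v) apply.
\end{proof}

\subsection{Nonlinear elasticity without higher order terms}

Let $W:\RR^{d\times d}\to\RR\cup\{+\infty\}$ be continuous and polyconvex, and finite precisely where $\det F>0$. For $\det F>0$, assume that
\begin{gather}
W(F)\ge c\big(|F|^p+(\det F)^{-q}\big)-C,\label{W1}\\
W(FA)\le C(1+|W(F)|)\qquad\text{if }|A-I|\le c,\label{W2}
\end{gather}
with $p,q$ as in \eqref{pq}. An example is $W(F)=|F|^p+(\det F)^{-q}$. By \eqref{pq},
\[
\sigma:=\frac{p(q+1)}{p+(d-1)q}>d .
\]
On $W^{1,p}(\Omega;\RR^d)$, define
\[
F_\eps(y):=\int_\Omega W(\nabla y)\,dx+\Ep_\eps(y).
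\]
Let $F_0(y):=\int_\Omega W(\nabla y)\,dx$ if \eqref{CN} holds, and $F_0(y):=+\infty$ otherwise. Finally, let $m\ge0$ be such that
\begin{equation}\label{flat}
\max_{[0,g(t)]}P\le Ct^m\qquad\text{for }0<t\le\diam\Omega .
\end{equation}
The value $m=0$ is always admissible.

\begin{thm}\label{thm:NL}
Let $\partial\Omega$ be connected, and assume \eqref{pq} and \eqref{W1}--\eqref{flat}. Let $\eps_k\to0$.
\begin{itemize}
\item[(i)] If $\beta>\beta_p=1+\frac{2d(d-1)}{p-d}$, then $\liminf F_{\eps_k}(y_k)\ge F_0(y)$ whenever $y_k\rightharpoonup y$ in $W^{1,p}$.
\item[(ii)] If $\beta+d-1<(m+2d-2)(\frac\sigma d-1)$, then every $y$ with $F_0(y)<\infty$ has a recovery sequence.
\end{itemize}
If both conditions hold, $F_{\eps_k}\to F_0$ in the sense of Mosco. In particular, this is true for all $\beta>\beta_p$ if $P\in C^\infty$ and $g$ is H\"older continuous at $0$. For arbitrary $P$, $g$ and $\beta>1$, it is true once $p$ and $q$ are large enough.
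\end{thm}

\begin{proof}
{\bf (i) Lower bound.}
We may assume that $F_{\eps_k}(y_k)$ is bounded. By polyconvexity \cite{Ba77},
\[
\int_\Omega W(\nabla y)\,dx\le\liminf\int_\Omega W(\nabla y_k)\,dx<\infty .
\]
The sequence converges uniformly and is bounded in $C^\alpha(\overline\Omega)$ for $\alpha:=1-d/p$, and $\beta(\alpha)=\beta_p$. Put $f_k:=y_k|_{\partial\Omega}$ and fix $\delta>0$. By Lemma~\ref{lem:count}, each of the sets $M_k^\delta$ and $Z_k^\delta$ is covered by $N_k$ balls of radius $C\eps_k$, where $N_k\eps_k^{d-2}\to0$. So Theorem~\ref{thm:degree} shows that $y$ satisfies \eqref{CN}.

\step{(ii) Recovery sequence.}
We use \cite[Proposition 2.4]{KR}, which rests on \cite{VM}. It states that under \eqref{pq}, a map $y\in W^{1,p}$ with $\det\nabla y>0$ a.e., $(\det\nabla y)^{-q}\in L^1$ and \eqref{CN} is a homeomorphism of $\Omega$ onto the open set $y(\Omega)$, and that $y^{-1}\in W^{1,\sigma}(y(\Omega))$.

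As $s\to0$, we have $y\circ\Psi_s\to y$ in $W^{1,p}$, by density of smooth maps. The elastic energies converge as well, by a change of variables, \eqref{W2} and dominated convergence. By a diagonal argument, it remains to show that $\Ep_\eps(f)\to0$ for $f:=y\circ\Psi_s$ with $s$ fixed.

The map $u:=\Psi_s^{-1}\circ y^{-1}$ belongs to $W^{1,\sigma}$ on a neighborhood of $f(\overline\Omega)$, and $u\circ f=\id$. Let $\eps$ be small. Consider a pair satisfying \eqref{active} for $f$, with $t/2<|x-\tilde x|\le t$ and $t$ dyadic. In a grid of side length $\eps t$, let $Q$ be a cube containing $f(x)$. Then $f(\tilde x)\in3Q$. By Morrey's inequality, the oscillation $o_Q$ of $u$ on $3Q$ satisfies
\begin{equation}\label{morrey}
(t/2)^\sigma\le o_Q^\sigma\le C(\eps t)^{\sigma-d}\int_{3Q}|\nabla u|^\sigma .
\end{equation}
In particular, $t\le t_\eps:=C\eps^{\sigma/d-1}$.

The pairs at scale $t$ that belong to $Q$ have measure at most $Co_Q^{d-1}t^{d-1}\le Co_Q^\sigma t^{2d-2-\sigma}$. Summing over $Q$ with \eqref{morrey}, all penalized pairs at scale $t$ have measure at most
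\[
C\eps^{\sigma-d}t^{d-2}\le Ct_\eps^{2d-2}.
\]
There are $O(|\log\eps|)$ dyadic scales between $t_\eps^2$ and $t_\eps$, and the pairs with $|x-\tilde x|\le t_\eps^2$ also have measure at most $Ct_\eps^{2d-2}$. By \eqref{flat}, the integrand is at most $Ct_\eps^m$. Therefore
\[
\Ep_\eps(f)\le C|\log\eps|\,\eps^{(m+2d-2)(\sigma/d-1)-\beta-d+1}\to0 .
\]

If $F_0(y)=+\infty$, the constant sequence is a recovery sequence by (i). A smooth $P$ vanishes to infinite order at $0$, so \eqref{flat} holds for every $m$ if $g$ is H\"older continuous at $0$. Finally, $\beta_p\to1$ and $\sigma\to\infty$ as $p,q\to\infty$.
\end{proof}

\subsection{Remarks on the results}

\begin{rem}[The exponent $\beta_p$]
Theorem~\ref{thm:NL}\,(i) fails for $\beta\le1$ on every domain. Indeed, for large $n$ the immersion $x\mapsto(e^{x_1}\cos nx_2,e^{x_1}\sin nx_2,x_3,\dots,x_d)$ violates \eqref{CN}, and Lemma~\ref{lem:avg} applies as in the proof of Theorem~\ref{thm:main}\,(v).

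For $d=2$ and $W(F)=|F|^p+(\det F)^{-q}$, it can fail for every $\beta<\beta_p=\frac{p+2}{p-2}$. Let $y_0$ be a smooth orientation preserving immersion of a closed rectangle as a strip which crosses itself once, transversally and away from its ends. Let $x_1,\dots,x_8$ be the boundary points involved in the four boundary crossings. For $1-2/p<a<1$ and small $\eta$, precompose $y_0$ in each $B_\eta(x_i)$ with
\[
x\mapsto x_i+(|x-x_i|/\eta)^{a-1}(x-x_i).
\]
The resulting map $y$ has finite elastic energy, violates \eqref{CN}, and satisfies the lower bound in \eqref{biLi}. By transversality, \eqref{active} only holds within $C\eps^{1/a}$ of a crossing pair. So $\Ep_\eps(y)\le C\eps^{2/a-\beta-1}$, which tends to zero if $a$ is close enough to $1-2/p$.
\end{rem}

\begin{rem}[Holes]
In contrast to Theorem~\ref{thm:main}, Theorem~\ref{thm:NL} needs its topological assumption, because branching is now possible. Examples of this kind are given in the appendix of \cite{Kr}. For instance, on $\Omega=\{\frac12<|x|<3\}$ write $x=(x',x_d)$ and let
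\[
y(x):=\big((1+|x|^{-2})x',(1-|x|^{-2})x_d\big).
\]
In terms of $\zeta=|x'|+ix_d$, this is the map $\zeta+1/\zeta$. It takes the two boundary spheres linearly onto disjoint ellipsoids, so its penalty vanishes for small $\eps$. Yet it is two-to-one on an open set. For $|\zeta-1|<\eta$, precompose it with $\zeta\mapsto1+(\eta/|\zeta-1|)^{1/2}(\zeta-1)$. The result is Lipschitz with determinant bounded away from zero, so it has finite elastic energy.
\end{rem}

\begin{rem}[What is not proved]\label{rem:open}
For $d\ge3$ and finite $p$, we do not know the optimal exponent in Theorem~\ref{thm:NL}\,(i). It lies between $1$ and $\beta_p$. We also do not know whether the upper bound on $\beta$ in Theorem~\ref{thm:NL}\,(ii) is needed when $P$ vanishes only to finite order. That theorem does not include finite elements, and Dirichlet conditions are not treated in either model. In the constrained model, we have not identified the $\Gamma$-limit for $\beta=1$, nor for $\beta>1$ with $\tau_k=1$ on $\cY\setminus\hat\cY$.
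\end{rem}

\end{document}
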